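\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Cohb}{\mathsf{Coh}^{\mathsf b}}
\newcommand{\Mod}{\textrm{-}\mathsf{Mod}}
\newcommand{\HBM}{\mathsf H^{\mathsf{BM}}_\ast}
\newcommand{\stackY}{\mathbf{Coh}^{\omega\textrm{-}\mathsf{ss}}_{\mu}(Y)}
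\newcommand{\stackPi}{\mathbf{Coh}^{\zeta\textrm{-}\mathsf{ss}}_{0}(\Pi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintroduction}{Theorem}
\renewcommand{\thetheoremintroduction}{\Alph{theoremintroduction}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[McKay correspondence for semistable Hall algebras]{A short proof of the McKay correspondence for semistable Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be the minimal resolution of a Kleinian singularity and let $\Pi$ be the corresponding affine preprojective algebra. Diaconescu, Porta and Sala proved that the derived McKay correspondence identifies the categorified, K-theoretical and cohomological Hall algebras of semistable sheaves on $Y$, of a fixed positive or infinite slope, with those of semistable $\Pi$-modules of slope zero. We give a short proof of this theorem, in all ADE types and equivariantly. The comparison of semistable objects follows from a self-dual statement about two $t$-structures. Its hypotheses hold because proper supports have dimension at most one and because $\calO_Y$ is a summand of the tilting bundle.
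\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G\subset\mathsf{SL}(2,\C)$ be a finite group. It determines the minimal resolution $\pi\colon Y\to X\coloneqq\C^2/G$, and an affine Dynkin quiver $\calQ$ with preprojective algebra $\Pi$. The \textit{derived McKay correspondence} \cite{KV00,VdB04} is an equivalence between the derived categories of $Y$ and of $\Pi$. It does not send all sheaves to modules, so it does not by itself compare Hall algebras. Diaconescu, Porta and Sala \cite{DPS23} showed that it does compare the Hall algebras of semistable objects. The purpose of this paper is to give a short proof of their theorem.

\subsection{Hall algebras}

Let $C_1,\dots,C_r$ be the exceptional curves of $\pi$. Fix a \textit{$\Q$-polarization}, that is, a class $\omega\in\mathsf{Pic}(Y)\otimes\Q$ with $\langle\omega,C_i\rangle>0$ for all $i$. For $\mu\in\Q$, a properly supported coherent sheaf $F$ is \textit{$\omega$-semistable of slope $\mu$} if it has no nonzero zero-dimensional subsheaf and
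\[
\chi(F')\leq\mu\,\langle\omega,\ch_1(F')\rangle
\]
for all subsheaves $F'\subset F$, with equality for $F'=F$. The semistable sheaves of slope $\infty$ are by convention those of finite length.

Number the vertices of $\calQ$ by $1,\dots,r+1$ and let $\zeta\in\Q^{r+1}$. A finite-dimensional right $\Pi$-module $M$ of dimension vector $(d_i)$ has degree $\deg_\zeta(M)\coloneqq\sum_i\zeta_id_i$. It is \textit{$\zeta$-semistable of slope zero} if $\deg_\zeta(M')\leq0$ for all submodules $M'\subset M$, with equality for $M'=M$.

These two classes of objects have derived moduli stacks $\stackY$ and $\stackPi$. If $\calX$ is either of them, convolution along the stack of extensions makes the dg-category $\Cohb(\calX)$ into an $\mathbb E_1$-monoidal category, and makes $\mathsf G_0(\calX)$ and $\HBM(\calX)$ into associative algebras \cite{PS23,DPS22,KV19}. These are the \textit{categorified}, \textit{K-theoretical} and \textit{cohomological Hall algebras} of $\calX$.

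\subsection{McKay correspondence}

Let $\calP$ be the tilting bundle on $Y$, recalled in \S\ref{ss:tilting}, and put $\tau\coloneqq\R\Hom(\calP,-)$. Let $m_1,\dots,m_r,m_{r+1}=1$ be the dimensions of the irreducible representations of $G$. The main result of \cite{DPS23} reads as follows.\footnote{The factors $m_i$ in \eqref{eq:zeta}, which equal $1$ in type A, are omitted in the introduction of the arXiv version of \cite{DPS23}. They appear in \S2.4 and \S3.1 of that paper, where the theorem is restated and proved.}

\begin{theoremintroduction}\label{thm:main}
Given a $\Q$-polarization $\omega$ and a slope $\mu\in\Q_{>0}\cup\{\infty\}$, define
\begin{equation}\label{eq:zeta}
\zeta_i\coloneqq\langle\omega,C_i\rangle\quad(1\leq i\leq r)\ ,\qquad
\zeta_{r+1}\coloneqq\frac1\mu-\sum_{i=1}^r m_i\zeta_i\ ,
\end{equation}
where $1/\infty=0$. Then $\tau$ induces an equivalence of $\mathbb E_1$-monoidal dg-categories
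\[
\Cohb(\stackY)\simeq\Cohb(\stackPi)
\]
and isomorphisms of associative algebras
\begin{align*}
\mathsf G_0(\stackY)&\simeq\mathsf G_0(\stackPi)\ ,\\
\HBM(\stackY)&\simeq\HBM(\stackPi)\ .
\end{align*}
All three statements hold $T$-equivariantly for any diagonal torus $T\subset\mathsf{GL}(2,\C)$ that centralizes $G$.
\end{theoremintroduction}

Here is the idea of the proof. Both notions of semistability are King's notion \cite{Kin94} for the function
\begin{equation}\label{eq:theta}
\theta(E)\coloneqq\chi(E)/\mu-\langle\omega,\ch_1(E)\rangle\ ,
\end{equation}
taken in two different hearts. A nonzero properly supported sheaf $N$ with $\Hom(\calP,N)=0$ has no global sections, so $\theta(N)<0$. It follows formally that the underived functor $\Hom(\calP,-)$ can only raise $\theta$, and dually that $-\otimes_\Pi\calP$ can only lower it. These two inequalities force the two classes of semistable objects to coincide.

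\subsection{Tilting and semistability in earlier work}

In \cite[\S2.3]{DPS23} the semistable objects are compared in four propositions, which separate the two directions and the cases of finite and infinite slope. The passage from sheaves to modules reduces to stable sheaves by Jordan--H\"older filtrations. It then uses Yoshioka's description of perverse coherent sheaves \cite{Yos13}, which is derived in \cite[Appendix~A]{DPS23} from a classification of the simple $\Pi$-modules. The later papers \cite{DPSSV26,SSS25} realize the sheaves supported on the exceptional fibre as a heart of a Bridgeland stability condition; see also \cite{BS13}. This too relates the two notions of semistability, for objects supported on that fibre, by means of Harder--Narasimhan filtrations and a description of the whole heart.

The proof below uses no description of perverse coherent sheaves, no simple or stable objects, and neither kind of filtration. One argument covers finite and infinite slope, and one direction is the formal dual of the other. The moduli stacks are then compared directly on their functors of points.

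The principle that a sign condition makes tilting preserve semistability is not new. For tilting modules over finite-dimensional algebras it is a theorem of Chindris \cite[Theorem~1.3]{Chi13}, who extends work of Domokos and Lenzing \cite{DL00}. Lo \cite{Lo20} gives a version for triangulated categories, and Sekiya and Yamaura \cite{SY13} treat reflection functors. Proposition~\ref{prop:hearts} is a self-dual arrangement of Chindris's argument, and we prove it in full. The simplification comes from observing that, for the McKay correspondence, the sign condition is immediate. The Riemann--Roch computation of Lemma~\ref{lem:degree} and the use of $2$-Segal objects in \S\ref{ss:Hall} follow \cite{DPS23}.

Apart from standard foundations, we quote only what is needed to state Theorem~\ref{thm:main}: the McKay correspondence itself (Theorem~\ref{thm:McKay}, which does not involve stability) and the construction of the Hall algebras. The finer description of these algebras in type A, also given in \cite{DPS23}, is a separate result and is not treated here.

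\subsection{Outline}

In \S\ref{s:semistable} we compare semistable sheaves with semistable modules. In \S\ref{s:Hall} we extend the comparison to families and deduce Theorem~\ref{thm:main}.

\section{Semistable objects on resolutions of Kleinian singularities}\label{s:semistable}

After recalling the tilting equivalence, we prove a statement about two arbitrary hearts and apply it to sheaves and modules.

\subsection{The tilting bundle}\label{ss:tilting}

Put $R\coloneqq\C[x,y]^G$, so that $X=\Spec(R)$. Let $\rho_1,\dots,\rho_{r+1}$ be the irreducible representations of $G$, the last one being trivial, and set
\[
\calE_i\coloneqq\pi^\ast\big((\C[x,y]\otimes\rho_i)^G\big)/\text{torsion}\ ,\qquad
\calP\coloneqq\bigoplus_{i=1}^{r+1}\calE_i\ .
\]
In particular $\calE_{r+1}=\calO_Y$.

\begin{theorem}[McKay correspondence]\label{thm:McKay}\hfill
\begin{enumerate}
\item \textup{\cite{GSV83}} The sheaf $\calE_i$ is locally free of rank $m_i=\dim\rho_i$, and the curves $C_j\simeq\mathbb P^1$ can be numbered so that $\deg(\calE_i\vert_{C_j})=\delta_{ij}$.
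\item \textup{\cite{CBH98,Wem11}} The algebra $\End(\calP)=(\C[x,y]\otimes\End_\C(\bigoplus_i\rho_i))^G$ is Morita equivalent to $\C[x,y]\rtimes G$ and is isomorphic to $\Pi$. The vertices correspond to the projections onto the $\calE_i$, and the arrows to elements linear in $x,y$.
\item \textup{\cite{KV00}, \cite[Corollary~3.2.8]{VdB04}} One has $\tau(\calP)=\Pi$, and $\tau$ is an equivalence between the bounded derived categories of coherent sheaves on $Y$ and of finitely generated $\Pi$-modules.
\end{enumerate}
\end{theorem}

Thus $\calP$ is a compact generator of the dg-category $\QCoh(Y)$, and $\tau$ extends to an equivalence $\QCoh(Y)\simeq\Pi\Mod$ by derived Morita theory \cite[Theorem~7.1.2.1]{Lur17}.\footnote{In \cite{DPS23} the target is written as modules over the derived preprojective algebra. This is quasi-isomorphic to $\Pi$, because $\calQ$ is not of finite Dynkin type.} Let $A$ be a connective commutative dg-algebra over $\C$; a subscript $A$ will denote base change from $\C$ to $A$. Passing to $A$-module objects gives an equivalence
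\[
\tau_A\colon\QCoh(Y_A)\xrightarrow{\ \sim\ }\Pi_A\Mod\ ,
\]
natural in $A$. It commutes with colimits and with multiplication by any $g\in R\otimes H^0(A)$. Hence
\begin{equation}\label{eq:support}
E[g^{-1}]=0\quad\Longleftrightarrow\quad(\tau_AE)[g^{-1}]=0\ .
\end{equation}

For the rest of \S\ref{s:semistable} we take for $A$ any algebraically closed field containing $\C$, and omit it from the notation. If $E$ is a bounded coherent complex, \eqref{eq:support} shows that $\pi(\mathsf{Supp}\,E)$ is the support of the finitely generated $R$-module $H^\ast(\tau E)$. As $\pi$ is proper and $X$ is affine, $E$ has proper support if and only if $H^\ast(\tau E)$ is finite-dimensional. The category $\mathsf D^{\mathsf b}_{\mathsf{ps}}(Y)$ of such complexes therefore carries two bounded $t$-structures. The heart of the first consists of the properly supported sheaves. The heart of the second is identified by $\tau$ with the finite-dimensional $\Pi$-modules.

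An irreducible complete subvariety of $Y$ is a point or one of the $C_j$. So for $E\in\mathsf D^{\mathsf b}_{\mathsf{ps}}(Y)$ we may write $\ch_1(E)=\sum_jn_jC_j$. For a nonzero properly supported sheaf $F$ there are two possibilities:
\begin{equation}\label{eq:dichotomy}
\dim F=0\ ,\ \ch_1(F)=0\ ,\ \chi(F)>0\ ;\qquad\text{or}\qquad\dim F=1\ ,\ \langle\omega,\ch_1(F)\rangle>0\ .
\end{equation}

\begin{lemma}\label{lem:degree}
Let $\zeta$ and $\theta$ be given by \eqref{eq:zeta} and \eqref{eq:theta}. If $\tau E$ is a finite-dimensional module, then $\deg_\zeta(\tau E)=\theta(E)$.
\end{lemma}

\begin{proof}
The dimension of $\tau E$ at the vertex $i$ is $\chi(\calE_i,E)$. With $n_{r+1}\coloneqq0$ we have $\chi(\calE_i,E)=m_i\chi(E)-n_i$. Indeed, by Theorem~\ref{thm:McKay}(1) this holds for skyscraper sheaves and for the $\calO_{C_j}$, and these generate the Grothendieck group. Now multiply by $\zeta_i$ and sum, using $\sum_{i=1}^{r+1}m_i\zeta_i=1/\mu$.
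\end{proof}

\subsection{Semistability in two hearts}

Let $\calD$ be any triangulated category and let $\theta\colon\mathsf K_0(\calD)\to\R$ be any homomorphism.

\begin{definition}[cf.\ \cite{Kin94}]
Let $\calA$ be the heart of a bounded $t$-structure on $\calD$, with cohomology functors $H^i_\calA$. We denote by $\calA^\theta$ the full subcategory of objects $E\in\calA$ such that $\theta(E)=0$ and $\theta\leq0$ on all subobjects of $E$ in $\calA$. Equivalently, $\theta(E)=0$ and $\theta\geq0$ on all quotients of $E$ in $\calA$.
\end{definition}

\begin{proposition}\label{prop:hearts}
Let $\calA$ and $\calB$ be hearts of bounded $t$-structures on $\calD$. Suppose that
\begin{enumerate}
\item[(a)] $H^i_\calB(F)=0$ for all $F\in\calA$ and $i\neq0,1$;
\item[(b)] $\theta(N)<0$ for every nonzero $N\in\calA\cap\calB[-1]$.
\end{enumerate}
Then $\calA^\theta=\calB^\theta$.
\end{proposition}

\begin{proof}
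By (a) and boundedness, $\calD_\calA^{\geq0}\subset\calD_\calB^{\geq0}$ and $\calD_\calA^{\leq0}\subset\calD_\calB^{\leq1}$. Taking orthogonals and shifting, we get $\calD_\calB^{\leq0}\subset\calD_\calA^{\leq0}$ and $\calD_\calB^{\geq0}\subset\calD_\calA^{\geq-1}$. Thus
\begin{equation}\label{eq:amplitude}
H^i_\calA(M)=0\quad\text{for all }M\in\calB\text{ and }i\neq-1,0\ .
\end{equation}
Consequently the hypotheses are preserved when $(\calD,\calA,\calB,\theta)$ is replaced by $(\calD^\op,\calB^\op,\calA^\op,-\theta)$. This duality exchanges $\calA^\theta$ and $\calB^\theta$.

For $F\in\calA$, consider the truncation triangle $F'\to F\to N$ with $F'=H^0_\calB(F)$ and $N\in\calB[-1]$. By \eqref{eq:amplitude}, the $\calA$-cohomology of $F'$ lies in degrees $-1,0$, and that of $N$ in degrees $0,1$. The long exact sequence gives $H^{-1}_\calA(F')\simeq H^{-2}_\calA(N)=0$ and $H^1_\calA(N)\simeq H^2_\calA(F')=0$. So the triangle is a short exact sequence in $\calA$, and (b) applies to $N$. This proves the first of the following statements, and the second is its dual.
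\begin{enumerate}
\item[(i)] For $F\in\calA$, the object $H^0_\calB(F)$ is a subobject of $F$ in $\calA$, and $\theta(H^0_\calB(F))\geq\theta(F)$, with equality only if $F\in\calB$.
\item[(ii)] For $M\in\calB$, the object $H^0_\calA(M)$ is a quotient of $M$ in $\calB$, and $\theta(H^0_\calA(M))\leq\theta(M)$, with equality only if $M\in\calA$.
\end{enumerate}

Let $E\in\calB^\theta$. By (ii) we have $0\leq\theta(H^0_\calA(E))\leq\theta(E)=0$, and therefore $E\in\calA$. Let $F$ be a subobject of $E$ in $\calA$. By (a) the functor $H^0_\calB\colon\calA\to\calB$ is left exact, so $H^0_\calB(F)$ is a subobject of $E$ in $\calB$. By (i),
\[
\theta(F)\leq\theta(H^0_\calB(F))\leq0\ .
\]
Hence $\calB^\theta\subset\calA^\theta$. The reverse inclusion is the dual statement.
\end{proof}

\subsection{Semistable sheaves and semistable modules}

We return to $\omega$, $\mu$ and $\zeta$ as in Theorem~\ref{thm:main}, and to the function $\theta$ of \eqref{eq:theta}.

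\begin{theorem}\label{thm:objects}
A complex $E$ on $Y$ is an $\omega$-semistable sheaf of slope $\mu$ if and only if $\tau E$ is a $\zeta$-semistable module of slope zero.
\end{theorem}

\begin{proof}
Either condition implies that $E$ lies in $\calD\coloneqq\mathsf D^{\mathsf b}_{\mathsf{ps}}(Y)$. Let $\calA\subset\calD$ be the heart of sheaves and $\calB\subset\calD$ the heart of modules. By Lemma~\ref{lem:degree}, $\calB^\theta$ consists of the $\zeta$-semistable modules of slope zero. By \eqref{eq:dichotomy}, $\calA^\theta$ consists of the $\omega$-semistable sheaves of slope $\mu$. Indeed, for $\mu<\infty$ purity is automatic, since $\theta>0$ on nonzero zero-dimensional sheaves. For $\mu=\infty$ we have $\theta\leq0$ on all of $\calA$, with equality exactly on sheaves of finite length.

It remains to check the hypotheses of Proposition~\ref{prop:hearts}. For $F\in\calA$ we have $\tau H^i_\calB(F)=H^i(Y,\calP^\vee\otimes F)$, so (a) holds because $\dim F\leq1$. For (b), let $N\in\calA$ be nonzero with $\Hom(\calP,N)=0$. Since $\calO_Y$ is a summand of $\calP$, we have $H^0(Y,N)=0$, so $\chi(N)\leq0$. By \eqref{eq:dichotomy}, $\langle\omega,\ch_1(N)\rangle>0$, and hence $\theta(N)<0$.
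\end{proof}

\begin{remark}
Negative slopes need no further work. If $\mu<0$, then $\theta<0$ on the nonzero objects of $\calA\cap\calB$, by \eqref{eq:dichotomy} and because $\chi\geq0$ on $\calB$. By \eqref{eq:amplitude}, Proposition~\ref{prop:hearts} applies to the pair $(\calB,\calA[1])$ and gives $\calB^\theta=\calA^{-\theta}[1]$. Here $\calA^{-\theta}$ is the category of $\omega$-semistable sheaves of slope $\mu$. So Theorem~\ref{thm:objects}, and with it Theorem~\ref{thm:main}, holds for $\mu\in\Q_{<0}$ with $\tau$ replaced by $\tau[1]$.
\end{remark}

\section{Moduli stacks and categorified Hall algebras}\label{s:Hall}

We now show that $\tau$ identifies the two moduli functors, together with their functors of flags.

\subsection{Families of semistable objects}

Let $A$ be a connective commutative dg-algebra over $\C$. A \textit{geometric fibre} of an object over $A$ is its derived base change along a map from $A$ to an algebraically closed field. Consider the following full subcategories.
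\begin{itemize}
\item $\calC_Y(A)\subset\QCoh(Y_A)$ consists of the almost perfect, $A$-flat complexes with support proper over $A$ whose geometric fibres are $\omega$-semistable sheaves of slope $\mu$.
\item $\calC_\Pi(A)\subset\Pi_A\Mod$ consists of the objects that are perfect and flat over $A$ and whose geometric fibres are $\zeta$-semistable modules of slope zero.
\end{itemize}
Their maximal $\infty$-groupoids are the spaces of $A$-points of $\stackY$ and $\stackPi$, respectively \cite{PS23,DPS22}. The next lemma is the usual fibrewise test for flatness.

\begin{lemma}\label{lem:flat}
Let $Z$ be $Y$ or a point, and let $E$ be an almost perfect complex on $Z_A$ whose geometric fibres are concentrated in degree zero. Then $E$ is perfect and $A$-flat.
\end{lemma}

\begin{proof}
Both conclusions can be tested after base change to $H^0(A)$, so let $A$ be an ordinary ring. As $Z$ is smooth of dimension at most two, the derived restriction of $E$ to any point of $Z_A$ lies in degrees $[-2,0]$. So $E$ is locally a complex $V^{-2}\to V^{-1}\to V^0$ of vector bundles. By \cite[11.3.7]{EGA}, a fibrewise injective map of finitely presented sheaves with $A$-flat target is injective and has $A$-flat cokernel. Apply this to $V^{-2}\to V^{-1}$ and then to $V^{-1}/V^{-2}\to V^0$.
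\end{proof}

\begin{proposition}\label{prop:families}
The functor $\tau_A$ restricts to an equivalence $\calC_Y(A)\simeq\calC_\Pi(A)$.
\end{proposition}

\begin{proof}
Let $M=\tau_AE$. Since $\tau_A$ commutes with base change, Theorem~\ref{thm:objects} shows that the conditions on the geometric fibres of $E$ and of $M$ are equivalent. By Lemma~\ref{lem:flat}, only the finiteness conditions remain to be compared. This is standard (cf.\ \cite{TV07}), but we give the argument.

Suppose that $E\in\calC_Y(A)$, and choose a smooth projective compactification $\overline Y$ of $Y$. The complex $\calP^\vee\otimes E$ is perfect with proper support, so its extension by zero to $\overline Y_A$ is perfect. Its complex of global sections $M$ is therefore perfect over $A$.

Suppose that $M\in\calC_\Pi(A)$. By Theorem~\ref{thm:McKay}(2), $\Pi^\op\otimes\Pi$ is Noetherian of finite global dimension, so $\Pi$ is a perfect bimodule. Hence $M=M\otimes_\Pi\Pi$ lies in the thick subcategory generated by the compact object $M\otimes_\C\Pi=M\otimes_A\Pi_A$. So $E$ is compact, that is, perfect. Moreover $M$ is finitely generated and projective over $A$. Let $f_1,\dots,f_s$ generate the algebra $R$. The Cayley--Hamilton theorem gives monic polynomials $p_j\in H^0(A)[t]$ such that $p_j(f_j)$ annihilates $H^0(M)$, and hence all of $H^\ast(M)=H^\ast(A)\otimes_{H^0(A)}H^0(M)$. By \eqref{eq:support}, the support of $E$ lies over the common zero locus of the $p_j(f_j)$ in $X_A$, which is finite over $A$. Since $\pi$ is proper, the support of $E$ is proper over $A$.
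\end{proof}

\subsection{The correspondence for Hall algebras}\label{ss:Hall}

We recall from \cite[\S4]{PS23} and \cite{DPS22} how the Hall algebras are defined. Let $\calX$ be one of the two stacks, and let $\calC(A)$ be the corresponding category of families. The \textit{Waldhausen construction} $\calS_\bullet\calX$ is a simplicial derived stack with $\calS_1\calX=\calX$. An $A$-point of $\calS_n\calX$ is a diagram $(E_{ij})_{0\leq i\leq j\leq n}$ in the ambient dg-category, $\QCoh(Y_A)$ or $\Pi_A\Mod$, in which $E_{ii}=0$, all squares are pushouts, and every $E_{ij}$ lies in $\calC(A)$.

This simplicial stack is $2$-Segal in the sense of \cite{DK19}, so it makes $\calX$ an algebra in correspondences. The multiplication is
\[
\calX\times\calX\xleftarrow{\ p\ }\calS_2\calX\xrightarrow{\ q\ }\calX\ ,
\]
where $p$ takes the outer terms of an extension and $q$ takes the middle term. Applying $\Cohb$ gives the categorified Hall algebra, with product $q_\ast p^\ast(-\boxtimes-)$. The same formula gives the products on $\mathsf G_0$ and on $\HBM$; in the latter case $p^\ast$ is the virtual pullback along the derived lci map $p$. The equivariant algebras are obtained in the same way from the quotient $[\calS_\bullet\calX/T]$ over $\mathsf BT$. In each case the Hall algebra depends only on the simplicial derived stack.

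\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalences $\tau_A$ are natural in $A$, and they preserve zero objects and pushouts. By Proposition~\ref{prop:families}, applying them to diagrams gives an equivalence of simplicial derived stacks
\begin{equation}\label{eq:Segal}
\calS_\bullet\stackY\simeq\calS_\bullet\stackPi\ .
\end{equation}
This yields the $\mathbb E_1$-monoidal equivalence and the two algebra isomorphisms.

Now let $T$ be a diagonal torus centralizing $G$, and let $q_1,q_2$ be the $T$-weights of $x,y$. The torus acts on each $(\C[x,y]\otimes\rho_i)^G$ through the first factor. It therefore acts on $\calP$ and on $\Pi=\End(\calP)$, and $\calP$ is a $T$-equivariant $(\Pi,\calO_Y)$-bimodule.

This action on $\Pi$ is the usual one, in which the arrows of $\calQ$ have weight $q_1$ and their reverses have weight $q_2$. If $T$ consists of scalars, this holds because the arrows are linear in $x,y$. Otherwise $G$ is diagonal, hence cyclic. For the cyclic orientation of $\calQ$, the arrows and their reverses are then multiplication by $x$ and by $y$.

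Since the bimodule $\calP$ is equivariant, the functor $\tau_A^{-1}=-\otimes^{\mathbb L}_\Pi\calP$ is $T(A)$-equivariant, naturally in $A$. So \eqref{eq:Segal} is $T$-equivariant and descends to an equivalence of the quotients over $\mathsf BT$. This gives the equivariant statements.
\end{proof}

\end{document}
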